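\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[parfill]{parskip}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sL}{\sigma_{\mathcal L}}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\ty}{\tilde y}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{A Closed Form for the Stability Spectrum of Elliptic Solutions to the Focusing NLS Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine in closed form the stability spectrum of every elliptic solution to the focusing nonlinear Schr\"odinger equation (NLS). Each spectral curve is parametrized by Jacobi functions of one real variable. From this we prove the division of parameter space into regions with figure 8, triple-figure 8 and butterfly spectra, with explicit boundaries. We count the unstable eigenvalues for perturbations of any integer multiple of the period. The count gives a necessary and sufficient condition for subharmonic spectral stability, settling the question of necessity left open by Deconinck and Upsal. Finally, we show that the greatest real part of the spectrum is attained at a single point of the closed first quadrant, and that it is at most $\sqrt{1-k^2}$, where $k$ is the elliptic modulus. Equality holds only for the dnoidal wave.
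\end{abstract}

\section{Introduction}

The focusing nonlinear Schr\"odinger equation (NLS),
\beq\label{nls} i\Psi_t+\tfrac12\Psi_{xx}+|\Psi|^2\Psi=0, \eeq
governs the envelope of a weakly nonlinear wave train in deep water, in an optical fiber or in a plasma. Its stationary solutions $\Psi=e^{-i\omega t}\phi(x)$ satisfy
\beq\label{stat} \omega\phi+\tfrac12\phi_{xx}+|\phi|^2\phi=0. \eeq
Apart from plane waves and solitons, the nonzero solutions of (\ref{stat}) have a modulus that is a periodic elliptic function. The subject of this paper is the spectrum of the linearization of (\ref{nls}) about these elliptic solutions.

Rowlands \cite{R} predicted their modulational instability by a formal expansion. Gallay and H\u{a}r\u{a}gu\c{s} \cite{GH1,GH2} treated small amplitudes and co-periodic perturbations, while Ivey and Lafortune \cite{IL} and Gustafson, Le Coz and Tsai \cite{GCT} studied real-valued profiles. Deconinck and Segal \cite{DS} described the spectrum of all elliptic solutions as the image of the zero set of a transcendental function of a complex variable. They solved for this set in the Stokes and dnoidal cases. In the other cases they identified four shapes of the spectrum from plots, derived the parameter values at which the local behavior changes, and approximated the greatest real part by series. They also gave sufficient conditions for stability with respect to subharmonic perturbations. Deconinck and Upsal \cite{DU} established the topology of the Lax spectrum, gave more detailed proofs of these conditions, and proved orbital stability in the interior of the stable regions. They showed that the condition is necessary in most cases. The obstacle in general is that a nonreal point of the Lax spectrum may produce a purely imaginary eigenvalue, and they singled this out as an open problem. Further spectra and growth rates were computed numerically in \cite{CPW,P}. Necessary and sufficient subharmonic criteria were obtained by Ling and Sun \cite{LS} for the modified KdV equation, and very recently by Ling, Tang and Yu \cite{LTY} for the derivative NLS equation. Two of our steps have counterparts in \cite{LTY}: Floquet multipliers are extended to exceptional eigenvalues by continuity, and intersections of two level sets are counted through the zeros of a real polynomial. In all of these works, the general spectral curves are given implicitly.

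We solve the implicit equation. Sections \ref{sols}--\ref{lax} set up the problem, following \cite{DS,DU}. In Section \ref{add} we write Euler's classical addition theorem in a form adapted to the Lax pair. The main idea is to apply it to a point of the spectral curve and its complex conjugate. The variables then separate, and in Section \ref{closed} we obtain the whole spectrum in closed form (Theorem \ref{main}). In Section \ref{regions} we prove that the shapes observed in \cite{DS} are the only ones, and we find every nonreal point of the Lax spectrum that gives an imaginary eigenvalue (Lemma \ref{cross} and Theorem \ref{shapes}). In Section \ref{sub} we count the unstable subharmonic eigenvalues and settle the question of necessity (Theorem \ref{count}). Finally, in Section \ref{growth} we characterize the greatest real part of the spectrum exactly and prove a sharp bound for it (Theorems \ref{unimodal} and \ref{bound}).

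\section{Elliptic solutions to focusing NLS}\label{sols}

Up to the symmetries of (\ref{nls}), the elliptic solutions are given by \cite{DS}
\beq |\phi|^2=b-k^2\sn^2(x,k),\qquad \omega=\tfrac12(1+k^2-3b),\qquad \im(\phi^*\phi_x)=c=aq, \eeq
where $^*$ denotes complex conjugation and
\beq 0<k<1,\qquad k^2\le b\le 1,\qquad a=\sqrt{1-b},\qquad q=\sqrt{b(b-k^2)}. \eeq
For $b=k^2$ we have the cn solution $\phi=k\cn x$, and for $b=1$ the dn solution $\phi=\dn x$. The solutions with $k^2<b<1$ have $c>0$ and are said to have nontrivial phase. We omit the Stokes waves ($k=0$), whose stability problem has constant coefficients.

Let $k'=\sqrt{1-k^2}$, and let $K$, $E$, $K'$ be the usual complete elliptic integrals. Jacobi functions have modulus $k$ unless another is shown. The period of $|\phi|$ is $T=2K$, and $\phi(x+T)=e^{i\Theta}\phi(x)$ for a real $\Theta$. For the cn solution $\Theta=\pi$. With $\langle\cdot\rangle$ the average in $x$ over one period, we put $p(x)=k^2\sn^2x$ and
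\beq\label{consts} \ell=\langle p\rangle=1-\frac EK,\quad m=\langle|\phi|^2\rangle=b-\ell,\quad B=1+k^2-2\ell,\quad s=\frac{\omega+m}2=\frac{B-b}4,\quad \kappa=\frac{k'^2K}{E}. \eeq
Since $\dn(x+K)=k'/\dn x$, we have $\langle\dn^{-2}\rangle=1/\kappa$ and $E/K=\frac12\langle\dn^2+k'^2\dn^{-2}\rangle>k'$. Hence $k'^2<\kappa<k'$ and $B>0$.

\section{The linear stability problem}

Linearizing (\ref{nls}) about $e^{-i\omega t}\phi$, and replacing the perturbation of $\phi$ and its conjugate by $e^{\lambda t}w_1(x)$ and $e^{\lambda t}w_2(x)$, gives
\beq\label{lin}
\begin{aligned}
i\lambda w_1+\tfrac12w_1''+(\omega+2|\phi|^2)w_1+\phi^2w_2&=0,\\
-i\lambda w_2+\tfrac12w_2''+(\omega+2|\phi|^2)w_2+\phi^{*2}w_1&=0.
\end{aligned}
\eeq
In the variables $e^{-i\Theta x/T}w_1$ and $e^{i\Theta x/T}w_2$ this system has $T$-periodic coefficients. Its $4\times4$ monodromy matrix $\mathcal M(\lambda)$ is entire in $\lambda$, and the eigenvalues of $\mathcal M(\lambda)$ are the Floquet multipliers. The stability spectrum $\sL$ is the set of $\lambda$ for which (\ref{lin}) has a nonzero bounded solution, that is, a multiplier of modulus one.

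For a positive integer $P$, the $P$-subharmonic problem is (\ref{lin}) with these variables required to be $PT$-periodic. Thus perturbations of the cn solution with period $4K$ correspond to $P=2$, as in \cite{DU}. The eigenvalues of this problem are the zeros of
\beq\label{evans} \prod_{\rho^P=1}\det(\rho-\mathcal M(\lambda)), \eeq
and the order of a zero equals the algebraic multiplicity of the eigenvalue \cite{G}. We write $n_P$ for the number of eigenvalues with $\re\lambda>0$, counted with algebraic multiplicity. The solution is $P$-subharmonically spectrally stable if $n_P=0$.

\section{The Lax pair and the squared eigenfunction connection}\label{lax}

The Lax pair for the elliptic solutions is $\chi_x=\mathsf U\chi$, $\chi_t=-i\mathsf V\chi$, with
\[
\mathsf U=\begin{pmatrix}-i\zeta&\phi\\-\phi^*&i\zeta\end{pmatrix},\qquad
\mathsf V=\begin{pmatrix}\zeta^2-\frac12(|\phi|^2+\omega)&i\zeta\phi-\frac12\phi_x\\[2pt]-i\zeta\phi^*-\frac12\phi_x^*&-\zeta^2+\frac12(|\phi|^2+\omega)\end{pmatrix}.
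\]
We have $\mathsf V_x=[\mathsf U,\mathsf V]$ and $\mathsf V^2=Q(\zeta)\,\mathrm{Id}$, where
\beq Q(\zeta)=\zeta^4-\omega\zeta^2-c\zeta+d,\qquad 16d=(1+k^2-b)^2+4(1-b)(b-k^2). \eeq
The roots of $Q$ are
\beq \zeta_1=\tfrac12\left(a+i\sqrt b-i\sqrt{b-k^2}\right),\qquad \zeta_2=\tfrac12\left(-a+i\sqrt b+i\sqrt{b-k^2}\right), \eeq
and their conjugates. They are distinct and nonreal. So $Q>0$ on $\R$, and $\Gamma=\{(\zeta,y)\in\mathbb C^2:y^2=Q(\zeta)\}$ is a connected Riemann surface. The part $\Gamma_+$ where $\im\zeta>0$ contains branch points and is also connected.

The matrix $\mathsf V(x)$ never vanishes: otherwise it would vanish for all $x$, and $|\phi|$ would be constant. So for each $(\zeta,y)\in\Gamma$ the solutions of $\chi_x=\mathsf U\chi$, $\mathsf V\chi=y\chi$ form a line. They satisfy $\chi(x+T)=r\,\mathrm{diag}(e^{i\Theta/2},e^{-i\Theta/2})\chi(x)$, where $r$ is holomorphic on $\Gamma$. Since $\mathsf U$ is traceless, $r(\zeta,y)r(\zeta,-y)=1$. The projector onto the line is $\frac12(\mathrm{Id}+\mathsf V/y)$, so variation of parameters gives
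\[ \frac{d\log r}{d\zeta}=\int_0^T\mathrm{tr}\left[\tfrac12(\mathrm{Id}+\mathsf V/y)\,\partial_\zeta\mathsf U\right]dx=-iT\,\frac{\zeta^2-s}{y}. \]
Thus $r^2=e^{-iM}$, where $M$ is defined modulo $2\pi$ by
\beq\label{dM} dM=4K\,\frac{\zeta^2-s}{y}\,d\zeta,\qquad M\equiv0\ \text{ where } y=0. \eeq
All congruences for $M$ are modulo $2\pi$. In particular $\im M$ is single valued, and
\beq\label{sym} M(\zeta,-y)\equiv-M(\zeta,y),\qquad M(\zeta^*,y^*)\equiv M(\zeta,y)^*. \eeq

Direct substitution shows that $(w_1,w_2)=(\chi_1^2,-\chi_2^2)$ solves (\ref{lin}) with $\lambda=-2iy$. This is the squared eigenfunction connection \cite{AKNS,DS}. The multiplier of this solution is $e^{-iM}$. The next lemma is a version of the completeness theorem of \cite{DU} that keeps track of multiplicities.

\begin{lemma}\label{complete}
Let $\lambda=-2iy$, and let $z_1,\dots,z_4$ be the roots of $Q(z)=y^2$. Then
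\[ \det(\rho-\mathcal M(\lambda))=\prod_{j=1}^4\left(\rho-e^{-iM(z_j,y)}\right). \]
\end{lemma}
\begin{proof}
Both sides are entire in $y$. Let $y$ be large with $\arg y=\pi/4$. The roots are asymptotic to $\pm\sqrt y$ and $\pm i\sqrt y$. By (\ref{dM}), the four values of $\im M$ are asymptotic to $\pm4K|y|^{1/2}\sin\frac\pi8$ and $\pm4K|y|^{1/2}\cos\frac\pi8$. So the four squared eigenfunctions have distinct multipliers, and the identity holds for these $y$. It holds for all $y$ by analytic continuation.
\end{proof}

It follows that
\beq\label{implicit} \sL=\{-2iy:\ (\zeta,y)\in\Gamma,\ \im M(\zeta,y)=0\}, \eeq
which is the description of \cite{DS}. The $\zeta$ that occur in (\ref{implicit}) form the Lax spectrum. By (\ref{sym}) it is symmetric about the real axis and contains it. Real $\zeta$ give the imaginary $\lambda$ with $|\lambda|^2\ge4\min_\R Q$. It remains to find
\[ \mathcal B=\{\zeta:\ \im\zeta>0,\ \im M(\zeta,\pm y)=0\}. \]

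\section{An addition formula}\label{add}

\subsection{Auxiliary functions}

Let $Z$ be the Jacobi zeta function, and define
\beq X(u)=\ns^2u,\qquad D(u)=\frac{\cn u\dn u}{\sn^3u},\qquad G(u)=Z(u)+\frac{\cn u\dn u}{\sn u}. \eeq
Then
\beq\label{odes} D^2=\Delta(X):=X(X-k^2)(X-1),\qquad X'=-2D,\qquad G'=\ell-X. \eeq
The map $u\mapsto(X,D)$ identifies the torus $\mathbb C/(2K\Z+2iK'\Z)$, with $0$ removed, with the cubic $D^2=\Delta(X)$. The function $G$ is the logarithmic derivative of $\vartheta_1(\pi u/2K)$. It is odd and $2K$-periodic, with $G(K)=0$ and $G(u+2iK')=G(u)-i\pi/K$. We use two classical formulas \cite[Chapters 21, 22]{WW}.

The product for $\vartheta_1$ gives $G(u)=\frac{\pi}{2K}\sum_{j\in\Z}\cot\frac{\pi(u+2ijK')}{2K}$, summed symmetrically. The real part of every term has the sign of $\sin(\pi\re u/K)$. Therefore
\beq\label{reG} \re G(u)=0\quad\Longrightarrow\quad\re u\in K\Z\quad\Longrightarrow\quad X(u)\in\R. \eeq
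Jacobi's formula for the complete integral of the third kind states that, for $0<u\le K$,
\beq\label{jacobi} Z(u)=\sn u\cn u\dn u\left\langle\frac{p}{1-p\sn^2u}\right\rangle,\quad\text{or equivalently}\quad G=D\langle\tau\rangle,\quad \tau=\frac1{X-p}. \eeq
As $u$ increases over $(0,K]$, $X$ decreases from $\infty$ to $1$, and we use either as the variable. On this interval we define
\beq\label{betah} \beta=X-G^2,\qquad h=b-X+\frac1{\langle\tau\rangle},\qquad\text{so that}\qquad Gh=D-G\cdot(X-b). \eeq

\begin{lemma}\label{beta}
For $X>1$ we have $\beta_X<0$, $\beta_{XX}>0$ and $((X-k^2)\beta)_{XX}<0$. As $u$ goes from $0$ to $K$, $\beta$ increases from $B$ to $1$. Further, $h>0$, $h(0^+)=m$ and $h(K)=\kappa-1+b$.
\end{lemma}
\begin{proof}
Write $\Cov(f_1,f_2)=\langle f_1f_2\rangle-\langle f_1\rangle\langle f_2\rangle$. By Chebyshev's inequality, $\Cov(p,F(p))>0$ if $F$ is strictly increasing. From (\ref{odes}) and (\ref{jacobi}),
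\[ \beta_X=1-(X-\ell)\langle\tau\rangle=-\Cov(p,\tau),\qquad \beta_{XX}=\Cov(p,\tau^2), \]
\[ ((X-k^2)\beta)_{XX}=\Cov\left(p,(X-k^2)\tau^2-2\tau\right). \]
The signs follow, because $\tau$ increases with $p$ and $(X-k^2)\tau\le1$. The last inequality, which is strict for almost all $x$, also gives $h>b-k^2\ge0$. The limits follow from $\beta=X-\Delta\langle\tau\rangle^2$, together with $\langle\tau\rangle=X^{-1}+\ell X^{-2}+O(X^{-3})$ as $X\to\infty$ and $\langle\tau\rangle=1/\kappa$ at $X=1$.
\end{proof}

\subsection{Pairs of points of $\Gamma$}

For two points $(\zeta,y)$ and $(\tz,\ty)$ of $\Gamma$ with $\zeta\ne\tz$, define
\beq\label{pair}
\begin{gathered}
\nu=\zeta+\tz,\qquad W=\frac{y-\ty}{\zeta-\tz},\qquad Y=y+\ty,\qquad \Pi=\zeta^2+\tz^2-\omega,\\
S=\nu^2-W^2,\qquad J=\nu Y-W(\Pi+S).
\end{gathered}
\eeq
Let $\delta=\zeta-\tz$, so that $\delta^2=2(\Pi+\omega)-\nu^2$. The difference and the sum of the equations $y^2=Q(\zeta)$ and $\ty^2=Q(\tz)$ are
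\begin{align}
\delta\,(WY-\nu\Pi+c)&=0,\label{diff}\\
\mathcal E:=Y^2-\Pi^2-S(2\Pi+2\omega-\nu^2)+2c\nu+\omega^2-4d&=0.\label{sum}
\end{align}
The equation $WY-\nu\Pi=-c$ and the definition of $J$ are linear in $Y$ and $\Pi$. They give
\beq\label{solved} SY=\nu(J+WS)+cW,\qquad S\Pi=W(J+WS)+c\nu, \eeq
and $S(Y^2-\Pi^2)=(J+WS)^2-c^2$. We also have the polynomial identity
\beq\label{cubic} \Delta(b+S)=S^3-2\omega S^2+(\omega^2-4d)S-c^2. \eeq
Substituting these into $S\mathcal E$ yields
\beq\label{JE} S\mathcal E=J^2+\Delta(b+S). \eeq

\begin{lemma}[Addition formula]\label{addition}
Each pair with $\zeta\ne\tz$ determines a unique $u$ modulo $2K\Z+2iK'\Z$ such that $X(u)=b+S$ and $iD(u)=J$. Moreover,
\beq\label{addf} M(\zeta,y)+M(\tz,\ty)\equiv4K\,(W+iG(u)). \eeq
\end{lemma}
\begin{proof}
By (\ref{sum}) and (\ref{JE}), $J^2=-\Delta(b+S)$. This defines $u$, holomorphically in the pair. Next, $2\delta\,y\partial_\zeta W=Q'(\zeta)-2Wy$. Here $2Wy=\nu\Pi-c+W^2\delta$ by (\ref{diff}), and $Q'(\zeta)-\nu\Pi+c=\delta(2\zeta^2+\nu^2-\omega)$. Hence
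\[ y\partial_\zeta W=\zeta^2+\tfrac12(S-\omega)=\zeta^2-s+\tfrac12(X-\ell),\qquad y\partial_\zeta S=2\nu y-W(2\zeta^2+S-\omega)=J. \]
The quantities $W$, $S$ and $J$ are symmetric in the two points. With $\alpha=d\zeta/y+d\tz/\ty$ we obtain
\[ dX=J\alpha,\qquad 4K\,dW=dM(\zeta,y)+dM(\tz,\ty)+2K(X-\ell)\alpha. \]
By (\ref{odes}), $du=-i\alpha/2$ and $i\,dG=-\frac12(X-\ell)\alpha$. So the two sides of (\ref{addf}) have the same differential. The set of pairs is connected, being the complement of an analytic curve in $\Gamma\times\Gamma$. At the pair $(\zeta_1,0)$, $(\zeta_1^*,0)$ we have $W=0$, $X=b+a^2=1$ and $u=K$, so both sides vanish there.
\end{proof}

\section{The spectrum in terms of elliptic functions}\label{closed}

Let $I=\{u\in(0,K]:\beta(u)\ge b\}$. By Lemma \ref{beta}, $I=(0,K]$ if $b\le B$. If $b>B$, then $I=[u_0,K]$, where $\beta(u_0)=b$.

\begin{thm}\label{main}
Let $b<1$. For $u\in I$, put $S=\ns^2u-b$ and
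\beq\label{param}
\nu=\pm\sqrt{\beta(u)-b},\qquad \eta=\frac12\sqrt{\nu^2-2\omega-\frac{2(G^2h+c\nu)}{S}},
\eeq
\beq\label{param2}
\zeta_\pm(u)=\frac\nu2+i\eta,\qquad \lambda_\pm(u)=\frac{G\,(c-\nu h)}{S}+2iG\eta .
\eeq
Then $\eta$ is real and positive, and $\mathcal B=\zeta_-(I)\cup\zeta_+(I)$. The stability spectrum $\sL$ consists of the curves $\lambda_-(I)$ and $\lambda_+(I)$, their reflections in the two axes and in the origin, and the imaginary $\lambda$ with $|\lambda|^2\ge4\min_\R Q$.
\end{thm}

\begin{proof}
Let $(\zeta,y)\in\Gamma_+$, with $\zeta=\nu/2+i\eta$ and $y=y_r+iy_i$. We pair this point with $(\zeta^*,-y^*)$. Then
\[ W=-iy_r/\eta,\qquad Y=2iy_i,\qquad \Pi=\tfrac12\nu^2-2\eta^2-\omega,\qquad S=\nu^2+y_r^2/\eta^2. \]
So $X=b+S$ and $D=-iJ$ are real, which forces $X\in[0,k^2]\cup[1,\infty)$. Since $\Gamma_+$ is connected and $X=1$ at $\zeta_1$, we have $X\ge1$ throughout. Thus $u$ is real, and we take $u\in(0,2K)$. By (\ref{sym}) and (\ref{addf}),
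\beq\label{imM} \im M=2K\left(G(u)-\frac{y_r}{\eta}\right). \eeq
Replacing $y$ by $-y$ replaces $u$ by $2K-u$, so we may assume $u\le K$.

If $\zeta\in\mathcal B$, then $y_r=G\eta$ by (\ref{imM}). Hence $\nu^2=X-b-G^2=\beta(u)-b$, and $u\in I$. With $W=-iG$ and $J=iD$, equations (\ref{solved}) and (\ref{betah}) give
\[ 2Sy_i=G(\nu h-c),\qquad S\Pi=G^2h+c\nu. \]
Since $S\ge1-b>0$, these are the formulas for $\eta$ and for $\lambda_\pm=2iy$.

Conversely, take $u\in I$ and either sign of $\nu$. Put $W=-iG$ and $J=iD$, so that $\nu^2-W^2=S>0$, and define $Y$ and $\Pi$ by (\ref{solved}). Then $WY-\nu\Pi=-c$ and $J=\nu Y-W(\Pi+S)$, and $\mathcal E=0$ by (\ref{JE}). Let $\delta$ be a square root of the real number $2(\Pi+\omega)-\nu^2$. By (\ref{diff}) and (\ref{sum}), the points
\[ (\zeta,y)=\tfrac12(\nu+\delta,\,Y+W\delta),\qquad(\tz,\ty)=\tfrac12(\nu-\delta,\,Y-W\delta) \]
lie on $\Gamma$. If $\delta$ were real, then $\zeta$ would be real and $y$ imaginary, contradicting $Q>0$ on $\R$. So we may take $\delta=2i\eta$ with $\eta>0$. Then $(\tz,\ty)=(\zeta^*,-y^*)$, this pair determines the given $u$, and $y_r=G\eta$. By (\ref{imM}), $\zeta\in\mathcal B$. The statement about $\sL$ follows from (\ref{sym}) and (\ref{implicit}).
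\end{proof}

Since $\beta$ is strictly increasing, $\mathcal B$ is the graph of a continuous function of $\re\zeta$. At $u=K$ we have $y=0$, $\zeta_+=\zeta_1$ and $\zeta_-=\zeta_2$. If $b>B$, the two arcs join at $u_0$ and form a single arc from $\zeta_2$ to $\zeta_1$. If $b\le B$, let $\zeta_c=\sqrt s$. As $u\to0$, Lemma \ref{beta} gives $\nu^2\to4s$ and $G^2h/S\to m$, so $\eta\to0$ and
\beq\label{tops} \zeta_\pm\to\pm\zeta_c,\qquad\lambda_\pm\to2i\sqrt{Q(\pm\zeta_c)}. \eeq

For the dn solution, (\ref{imM}) still holds. Then $\nu^2=\beta(u)-1$ forces $u=K$, $\nu=0$ and $y_r=0$. So $\mathcal B$ is the segment of the imaginary axis from $\zeta_2$ to $\zeta_1$, on which $Q\le0$. Its contribution to $\sL$ is the real interval $[-k',k']$, as found in \cite{DS}.

\section{Qualitatively different parts of the spectrum}\label{regions}

In this section $b<1$. For $u<K$ we have $\im\lambda_\pm>0$, so $\sL$ contains no real point other than $0$. The shape of the spectrum depends on whether the curves meet each other, and on where they meet the imaginary axis. We treat these questions in turn.

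\begin{lemma}\label{simple}
Suppose $\im M=0$ at two distinct points $(\zeta,y)$ and $(\tz,y)$ of $\Gamma$. Then either $y^2$ is real, or $c=0$ and $\tz=-\zeta$.
\end{lemma}
\begin{proof}
For this pair $W=0$, $S=\nu^2$ and $J=2\nu y$. By (\ref{addf}), $\re G(u)=0$, so $X=b+\nu^2$ is real by (\ref{reG}). If $\nu\ne0$, then $y^2=-\Delta(X)/(4\nu^2)$ is real. If $\nu=0$, then $c=0$ by (\ref{diff}).
\end{proof}

We call a point of $\mathcal B\setminus\{\zeta_1,\zeta_2\}$ a \emph{crossing} if $y$ is real there, so that $\lambda$ is imaginary. By (\ref{param2}), this means $\nu h=c$. Define
\beq\label{bpm} b_-(k)=\frac{B\ell^2}{2\ell(1+k^2)-3\ell^2-k^2},\qquad b_+(k)=\frac{(1-\kappa)^2}{2-2\kappa-k^2}. \eeq
These numbers are characterized by
\beq\label{bchar} b>b_-\iff c^2>4sm^2,\qquad\qquad b<b_+\iff1-b+q<\kappa. \eeq
Indeed, expanding gives $c^2-4sm^2=(2\ell(1+k^2)-3\ell^2-k^2)\,b-B\ell^2$. This is negative at $b=0$ and equals $(1-B)(1-\ell)^2>0$ at $b=1$, so the coefficient of $b$ is positive. Also, $1-b+q$ increases from $k'^2$ to $k'$ on $[k^2,1]$, so it equals $\kappa$ exactly once, at $b_+\in(k^2,1)$.

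\begin{lemma}\label{cross}
We have $b_-<b_+$. A nontrivial-phase solution has exactly one crossing if $b_-<b<b_+$, and none otherwise. The crossing lies on $\zeta_+(I)$, $\re\lambda_+$ changes sign there, and $|\lambda_+|^2<4\min_\R Q$ there. A cn solution has no crossing if $b\le B$, and exactly one, at $\nu=0$, if $b>B$.
\end{lemma}
\begin{proof}
Since $h>0$, the statement for $c=0$ is immediate. Let $c>0$. Then a crossing has $0<\nu<a$.

\emph{Existence.} Consider $\nu h-c$ along $\zeta_+(I)$. At $u=K$ it equals $a(\kappa-1+b-q)$. At the other end of $I$ it tends to $2\zeta_cm-c$ if $b\le B$, and to $-c$ if $b>B$. By (\ref{bchar}), it changes sign if $b_-<b<b_+$.

\emph{Uniqueness and necessity.} For $\zeta=\nu/2+i\eta$ with $\nu,\eta>0$, the number $Q(\zeta)$ is real exactly when
\beq\label{curve} 4\eta^2=\nu^2-2\omega-2c/\nu. \eeq
The right-hand side is increasing for $\nu>0$ and has one zero $\nu_0$. The curve (\ref{curve}) passes through $\zeta_1$, so $\nu_0<a$. Applying $J^2=-\Delta(b+S)$ to the pair $(\zeta,y)$, $(\zeta^*,y)$ shows that $4\nu^2Q=-\Delta(b+\nu^2)$ on this curve, which is positive for $\nu<a$.

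Let $H(\nu)=\im M(\zeta,\sqrt Q)$ along the curve, for $\nu_0\le\nu\le a$. This function is continuous and vanishes at both ends. Its interior zeros are the crossings. From (\ref{dM}) and (\ref{curve}) we have $\re(\zeta^2-s)=\frac12(c/\nu-m)$ and $d\eta/d\nu=(\nu+c/\nu^2)/(4\eta)$. Hence
\[ H'(\nu)=\frac{K\,N(\nu)}{2\nu\eta\sqrt Q},\qquad N=4\eta^2\nu^2+\left(\frac c\nu-m\right)\left(\nu^2+\frac c\nu\right), \]
and
\[ \nu^2N=\nu^6-(2\omega+m)\nu^4-c\nu^3-mc\nu+c^2. \]
By Descartes' rule of signs, $N$ has at most two positive zeros, counted with multiplicity. It is positive for small and for large $\nu$. By Rolle's theorem, $H$ has at most one interior zero. If it has one, both zeros of $N$ lie in $(\nu_0,a)$, so $N(\nu_0)>0$ and $N(a)>0$.

Now $N(\nu_0)>0$ means $c/m>\nu_0$. By (\ref{curve}) this means $c^2/m^2-2\omega-2m>0$, that is, $b>b_-$. At $\nu=a$ we have $4\eta^2=2b-k^2-2q$ and $c/\nu=q$, which give $N(a)=k'^2-(1-b+q)E/K$. So $N(a)>0$ means $b<b_+$.

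If $b=b_+$, the zeros of $N$ are $a$ and a point of $(\nu_0,a)$ given by Rolle's theorem. Hence $N(\nu_0)>0$, which proves $b_+>b_-$.

\emph{Location.} At a crossing $\zeta=\nu/2+i\eta$, comparing coefficients gives
\[ Q(z)-y^2=\left((z-\nu/2)^2+\eta^2\right)\left((z+\nu/2)^2+\eta^2+c/\nu\right). \]
This is positive for all real $z$.
\end{proof}

\begin{thm}\label{shapes}
For a nontrivial-phase solution, the closure of $\sL\setminus i\R$ is as follows. In every case its arcs meet only on the imaginary axis.
\begin{enumerate}
\item If $b<B$ and $b\notin(b_-,b_+)$, it consists of two nested figure 8s, which meet only at $0$.
\item If $b<B$ and $b_-<b<b_+$, it consists of a figure 8 and, inside it, a triple-figure 8: a chain of four lobes along the imaginary axis.
\item If $b>B$ and $b\ge b_+$, it is a non-self-intersecting butterfly: four simple closed curves, one in each quadrant, which meet only at $0$.
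\item If $b>B$ and $b<b_+$, it is a self-intersecting butterfly: each of four simple closed curves through $0$ crosses the imaginary axis at one other point, where it meets its mirror image.
\end{enumerate}
If $b=B$, the description in 1 or 2 applies, except that the inner and outer curves share their top and bottom points. For a cn solution, the closure of $\sL\setminus i\R$ is one doubly covered figure 8.
\end{thm}
\begin{proof}
Let $c>0$. By (\ref{sym}) and Lemma \ref{simple}, the curves $\lambda_\pm$ and their reflections have no intersections or self-intersections off the imaginary axis.

Suppose $b\le B$. The curve $\lambda_-$ runs from $0$ to $2i\sqrt{Q(-\zeta_c)}$ through the open first quadrant. With its reflections it forms a figure 8. The curve $\lambda_+$ runs from $0$ to $2i\sqrt{Q(\zeta_c)}$. For $b<B$ this endpoint lies inside the upper lobe, since $Q(-\zeta_c)-Q(\zeta_c)=2c\zeta_c>0$. By Lemma \ref{cross}, $\lambda_+$ meets the imaginary axis in between at most once, and only below both endpoints. So it never meets the boundary of the lobe on the way, and it stays inside. For $b=B$ the two endpoints coincide, and $\lambda_+$ is inside because $|\re\lambda_+|<\re\lambda_-$ at equal $u<K$ (see below). This gives 1, 2 and the case $b=B$.

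To justify the last step, fold $\lambda_+$ into the first quadrant. It does not meet $\lambda_-$ except at its ends, so the rest of it is either inside or outside the lobe. If it were outside, it would have no crossing, since crossings lie below the top. With its mirror image it would then bound a lobe enclosing $\lambda_-$. This contradicts $\max|\re\lambda_+|\le\max\re\lambda_-$, which follows from (\ref{param2}).

Suppose $b>B$. Then $b>b_-$ by (\ref{bchar}). The curves $\lambda_\pm$ join to form one closed curve through $0$, which starts in the first quadrant along $\lambda_-$. Lemma \ref{cross} gives 3 and 4.

If $c=0$, then $\lambda_+=-\lambda_-^*$. Lemma \ref{simple} shows that $\lambda_-$ is simple, since $\re\zeta_-<0$ in the interior of $I$.
\end{proof}

The curves $b=B$ and $b=b_\pm$ are the three region boundaries of \cite{DS}, where $b_\pm$ appear as implicit conditions. Theorem \ref{shapes} shows that no other transition occurs.

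\section{Floquet theory and subharmonic perturbations}\label{sub}

We now need $\re M$, which comes from a second choice of pair. Define
\[ \Lambda(v)=2K\int_0^v\left(\dn^2(t,k')-\ell\right)dt. \]
Since $X(K+iv)=\dn^2(v,k')$, we have $\Lambda(v)=2iK\,G(K+iv)$. The function $\Lambda$ is odd, and it is strictly increasing because $\ell<k^2$. The quasi-periodicity of $G$ gives $\Lambda(v+2K')=\Lambda(v)+2\pi$. In particular $\Lambda(K')=\pi$.

\begin{lemma}\label{phase}
For $(\zeta,y)\in\Gamma$ with $\im\zeta\ge0$, let $\nu=2\re\zeta$ and $W=\im y/\im\zeta$, with $W=Q'(\zeta)/2y$ for real $\zeta$. There is a continuous function $v$, with values in $\R/2K'\Z$, such that
\beq\label{reM} \dn^2(v,k')=b+\nu^2-W^2,\qquad\re M\equiv2KW+\Lambda(v). \eeq
\end{lemma}
\begin{proof}
Pair $(\zeta,y)\in\Gamma_+$ with $(\zeta^*,y^*)$. Now $S$ and $J$ are real, so $\Delta(X)\le0$. By connectedness $X\in[k^2,1]$, so $u=K+iv$ with $v$ real. By (\ref{addf}), $\re M-2KW-\Lambda(v)\in\pi\Z$. This quantity is continuous modulo $2\pi$ and vanishes at $\zeta_1$, so it vanishes on $\Gamma_+$. The case of real $\zeta$ follows by continuity.
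\end{proof}

Let $\mathcal P$ be the following path from $\zeta_2$ to $\zeta_1$. If $b>B$, it is $\mathcal B$. If $b\le B$, it follows $\zeta_-(I)$, then $[-\zeta_c,\zeta_c]$, then $\zeta_+(I)$. We take $y$ continuous along $\mathcal P$ with $\re y\ge0$. Then $M$ is real on $\mathcal P$. The next two lemmas largely recover facts from \cite{DS,DU}. We prove them in the form that the count requires.

\begin{lemma}\label{mono}
The function $M$ is strictly monotone along $\mathcal P$, and its total change is $\pm2\pi$. It is decreasing if $b\le B$. Also, $dM\neq0$ on $\mathcal B\setminus\{\zeta_1,\zeta_2\}$.
\end{lemma}
\begin{proof}
Near a point of $\mathcal B\setminus\{\zeta_1,\zeta_2\}$, the zero set of the harmonic function $\im M$ is a simple arc. So the point is not a critical point, and $M$ is strictly monotone on each arc of $\mathcal B$.

If $b<B$, then $M$ decreases on $[-\zeta_c,\zeta_c]$ by (\ref{dM}). The points $\pm\zeta_c$ are nondegenerate critical points. There $M-M(\pm\zeta_c)$ has opposite signs on the real axis and on the perpendicular arc. So $M$ decreases through both corners. If $b=B$, then $M-M(0)\sim4K\zeta^3/(3\sqrt d)$. The path arrives at $0$ along $\arg\zeta=2\pi/3$ and leaves along $\arg\zeta=\pi/3$, so again $M$ decreases.

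At interior points of $\mathcal P$ we have $b+\nu^2-W^2<1$. Indeed, $|\nu|<a$ if $b<1$, while $\nu=0$ and $W\ne0$ if $b=1$. So $v$ can be chosen continuously in $(0,2K')$. At the two ends, $W\to0$ and $v$ tends to $0$ or $2K'$. By (\ref{reM}), the total change of $M$ is $0$ or $\pm2\pi$, and monotonicity excludes $0$.
\end{proof}

Let $\mu\in[0,2\pi]$ be the absolute value of the change of $M$ along $\mathcal P$, measured from $\zeta_2$. For $b\le B$, the changes along the two arcs of $\mathcal B$ are
\beq M_-=\mu(-\zeta_c),\qquad M_+=2\pi-\mu(\zeta_c). \eeq
Both lie in $(0,2\pi)$, so (\ref{reM}) at $\zeta=\mp\zeta_c$ gives them in closed form. The number $M_-$ is the Floquet phase at the top of the outer figure 8, which appears in the stability conditions of \cite{DS,DU}.

\begin{lemma}\label{Mb}
For fixed $k$ and $k^2\le b\le B$, $M_-$ increases strictly with $b$, and $M_+\le M_-$.
\end{lemma}
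\begin{proof}
Let $b>k^2$ and $F=(2\zeta^2-\omega)/(4c)$. We have $\omega_b=-3/2$, $d_b=\omega/4$ and $s_b=-1/4$. By (\ref{cubic}), $2cc_b=4d-\omega^2$. Comparing coefficients gives $Q_b=FQ'-2F'Q$, so $\partial_b(1/y)=\partial_\zeta(F/y)$. Therefore
\[ \partial_b\frac{\zeta^2-s}{y}=\partial_\zeta\left(\frac{(\zeta^2-s)F}{y}-\frac{y}{2c}\right),\qquad\text{and}\qquad\partial_bM=4K\left(\frac{(\zeta^2-s)F}{y}-\frac y{2c}\right). \]
There is no constant of integration, because both sides are odd in $y$. Since $dM=0$ at $\pm\zeta_c$ and $\mu\equiv-M$,
\[ \frac{dM_-}{db}=\frac{2K}{c}\sqrt{Q(-\zeta_c)}>0,\qquad\frac{dM_+}{db}=-\frac{2K}{c}\sqrt{Q(\zeta_c)}<0. \]
At $b=k^2$ the polynomial $Q$ is even, so $M_+=M_-$. The result follows by continuity in $b$.
\end{proof}

Put $\epsilon_P=1$ if there is a crossing and $P\mu\in2\pi\Z$ at it, and $\epsilon_P=0$ otherwise. The dn solutions have no crossing. For cn solutions, $b>B$ means $K>2E$, that is, $k>k_*\approx0.9089$ \cite{DS}.

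\begin{thm}\label{count}
For every elliptic solution and every $P\ge1$,
\beq\label{nP}
n_P=\begin{cases}
2\left(\left\lceil\dfrac{PM_-}{2\pi}\right\rceil+\left\lceil\dfrac{PM_+}{2\pi}\right\rceil-2-\epsilon_P\right),&b\le B,\\[10pt]
2\,(P-1-\epsilon_P),&b>B.
\end{cases}
\eeq
The solution is $P$-subharmonically spectrally stable if and only if one of the following holds:
\begin{enumerate}
\item $P=1$;
\item $b\le B$ and $M_-\le2\pi/P$;
\item $P=2$ and the solution is a cn solution with $k>k_*$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{complete}, $\det(\rho-\mathcal M(\lambda))$ is the product of $\rho-e^{-iM}$ over a fiber of the map $y:\Gamma\to\mathbb C$. Its order of vanishing in $y$ is therefore the sum of the orders of $\rho-e^{-iM}$ at the points of that fiber. Suppose $|\rho|=1$ and $\im y\ne0$. Then these zeros lie over $\mathcal B$ or its conjugate, and they are simple by Lemma \ref{mono}.

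Each $\zeta\in\mathcal B$ with $\im y\neq0$ gives four points $(\zeta,\pm y)$ and $(\zeta^*,\pm y^*)$. All four have $M\equiv\pm\mu$, and exactly two have $\re\lambda>0$. By (\ref{evans}), $n_P$ is twice the number of points of $\mathcal B\setminus\{\zeta_1,\zeta_2\}$ that satisfy $P\mu\in2\pi\Z$ and are not crossings. On this set $\mu$ takes each value in $(0,M_-)\cup(2\pi-M_+,2\pi)$ once if $b\le B$. It takes each value in $(0,2\pi)$ once if $b>B$. This proves (\ref{nP}).

Let $b\le B$. If $M_-\le2\pi/P$, which is always so for $P=1$, then $n_P=0$ by Lemma \ref{Mb}. If $M_->2\pi/P$, there is a point of $\zeta_-(I)$ with $\mu=2\pi/P$. It is not a crossing, by Lemma \ref{cross}, so $n_P>0$.

Let $b>B$. Then $n_P=0$ exactly when $P=1$, or when $P=2$ and there is a crossing with $\mu=\pi$. At a crossing $W=0$, so (\ref{reM}) reads $M\equiv\Lambda(v)$ with $\dn^2(v,k')=b+\nu^2$. Thus $\mu=\pi$ if and only if $v=K'$, that is, $b+\nu^2=k^2$. This happens exactly for the crossing of a cn solution.
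\end{proof}

Thus crossings do exist, but they never stabilize a nontrivial-phase solution. The sufficient condition of \cite{DS,DU} is necessary in all of parameter space.

\section{The greatest real part of the spectrum}\label{growth}

For the dn solution the greatest real part of $\sL$ is $k'$. For $b<1$, put $n=\sqrt{\beta-b}$ and
\beq\label{g} g(u)=\re\lambda_-(u)=\frac{G\,(c+nh)}{X-b},\qquad u\in I. \eeq

\begin{thm}\label{unimodal}
Let $b<1$. The function $g$ has exactly one critical point $u_{\max}$ in the interior of $I$, and this is a nondegenerate maximum. The greatest real part of $\sL$ is $g(u_{\max})$. It is attained only at $\lambda_-(u_{\max})$ and its conjugate.
\end{thm}
\begin{proof}
We use $X$ as the variable in the interior of $I$, and we show that $\Phi=G(c+nh)$ satisfies $\Phi_{XX}<0$. Let
\[ f=\frac{D}{X-k^2}-G=\frac{k^2\sn u\cn u}{\dn u}-Z(u)=Z(K-u)>0. \]
By (\ref{betah}), $Gh=(X-k^2)f+(b-k^2)G$. Therefore
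\[ \Phi=cG+\sqrt{p_1p_2}+(b-k^2)\sqrt{p_1p_3}, \]
where
\[ p_1=(X-k^2)(\beta-b),\qquad p_2=(X-k^2)f^2,\qquad p_3=\frac{G^2}{X-k^2}=1-\frac{\beta-k^2}{X-k^2}. \]
By Lemma \ref{beta}, $(p_1)_{XX}<0$ and $G=\sqrt{X-\beta}$ is concave. The functions $\beta-k^2$ and $1/(X-k^2)$ are positive, decreasing and convex here. So their product is convex, and $p_3$ is concave.

For $p_2$, let $t=\sn^2(K-u)=1-k'^2/(X-k^2)$ and $\psi(t)=Z(K-u)^2$. Then $(p_2)_{XX}=k'^4(X-k^2)^{-3}\psi''(t)$. Using $Z'=\ell-k^2\sn^2$ and (\ref{jacobi}),
\[ \psi'(t)=(\ell-k^2t)\left\langle\frac{p}{1-tp}\right\rangle,\qquad\psi''(t)=\left\langle\frac{p\,(\ell p-k^2)}{(1-tp)^2}\right\rangle<0. \]
The geometric mean of two positive concave functions is concave, with negative second derivative if one of the two has negative second derivative. Hence $\Phi_{XX}<0$.

At a critical point of $g=\Phi/(X-b)$ we have $g_{XX}=\Phi_{XX}/(X-b)<0$. So there is at most one. The function $g$ is positive in the interior of $I$ and vanishes at $u=K$. If $b\le B$, it also tends to $0$ as $u\to0$. If $b>B$, then $g_X\to-\infty$ as $u\to u_0$, because $n^2$ has a simple zero there. In both cases the maximum is attained in the interior.

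Finally, if $c>0$, then $|\re\lambda_+|<g$ in the interior of $I$. If $c=0$, then $\lambda_+=-\lambda_-^*$. Theorem \ref{main} completes the proof.
\end{proof}

For example, the greatest real part for a cn solution is the maximum over $I$ of the unimodal function $\sqrt{\beta(u)-k^2}\;Z(K-u)$.

\begin{thm}\label{bound}
For every elliptic solution, $\re\lambda\le\sqrt{1-k^2}$ on $\sL$. Equality is attained if and only if the solution is the dn solution.
\end{thm}
\begin{proof}
Let $A=\ns u\ds u$, so that $D=A\cs u$. We first show that
\beq\label{ineq} G^2\ge A-k'\qquad\text{for }0<u<K. \eeq
Put $\Sigma=\ns u+\ds u$, which decreases from $\infty$ to $1+k'$. Then
\[ \Sigma'=-\Sigma\cs u,\qquad \Sigma^2+k^2=2(X+A),\qquad4\Sigma^2\cs^2u=\left(\Sigma^2-(1+k')^2\right)\left(\Sigma^2-(1-k')^2\right). \]
The function $\varphi=G+\cs u-\sqrt{\Sigma^2-(1+k')^2}$ tends to $0$ at $u=0$ and at $u=K$. Its derivative is
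\[ \varphi'=\ell-\frac{k^2}2-\frac12\left(\Sigma^2-\Sigma\sqrt{\Sigma^2-(1-k')^2}\right)=\ell-\frac{k^2}{2}-\frac{(1-k')^2}{2+2\sqrt{1-(1-k')^2/\Sigma^2}}, \]
which decreases with $u$. So $\varphi$ is concave, and $\varphi\ge0$. Since $\Sigma^2-(1+k')^2=2\cs^2u+2(A-k')$,
\[ G\ge\sqrt{2\cs^2u+2(A-k')}-\cs u\ge\sqrt{A-k'}. \]
This proves (\ref{ineq}).

Now let $b<1$, $u\in I$ and $u<K$. Since $\beta\le1$, we have $G\ge\cs u$. Also $S=n^2+G^2\ge A-k'$. Hence
\[ Gh=D-GS\le(A-S)\cs u\le k'\cs u. \]
Further, $c=aq<ak'$. Therefore
\[ g<k'\,\frac{n\cs u+Ga}{S}\le k'. \]
The last step is the Cauchy--Schwarz inequality, since $n^2+G^2=S$ and $\cs^2u+a^2=S$. By Theorem \ref{unimodal}, the greatest real part is less than $k'$. For $b=1$ it equals $k'$.
\end{proof}

\section{Conclusion}

We applied the addition theorem on the spectral curve to three kinds of pairs of points. Each answers a different question about the elliptic solutions of the focusing NLS equation.

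\begin{itemize}
\item {\bf The pair $(\zeta,y)$, $(\zeta^*,-y^*)$} determines the modulus of the Floquet multiplier. It turns the implicit description of \cite{DS} into the parametrization (\ref{param})--(\ref{param2}). This in turn gives the uniqueness of the fastest growing mode up to symmetry, and the sharp bound on its growth rate.
\item {\bf The pair $(\zeta,y)$, $(\tz,y)$} shows that the spectral curves do not intersect off the imaginary axis. With the count of crossings, it proves the classification of their shapes.
\item {\bf The pair $(\zeta,y)$, $(\zeta^*,y^*)$} determines the phase of the multiplier. It gives the exact number of unstable subharmonic eigenvalues, and it closes the gap between the necessary and the sufficient conditions of \cite{DU}.
\end{itemize}

Our results are spectral, and we make no claim about nonlinear stability. The addition formula uses only the quartic $Q$ and the differential (\ref{dM}). We therefore expect the method to apply to the genus-one solutions of other equations in the AKNS hierarchy.

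\end{document}
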